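\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\Tr{{\rm Tr}\,}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title{A phase transition for a lattice \\ of interacting spins in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
In this article, we study spin-$1/2$ particles fixed on a planar rectangular lattice, whose only
interaction is their coupling to the quantized electromagnetic field. We prove that this system has
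a phase transition. For every non square lattice and every value of the semiclassical parameter, if
the ultraviolet cutoff is large enough and the applied field is weak, then translation symmetry is
spontaneously broken at all low temperatures, including zero. The spins form rows of alternating
directions and the magnetic field acquires a periodic mean value. This order disappears at high
temperature. All the photon modes are kept and there is no mean field scaling. The proof is a Peierls
argument which needs neither a positive path measure nor reflection positivity.
\end{abstract}

\tableofcontents

\parindent=0pt
\parskip 8pt

\section{The model.}\label{s1}

Our purpose is to prove that spins which interact only by exchanging photons can form an ordered
phase. We work with the Hamiltonian of Reuse \cite{REU} and of Amour and Nourrigat \cite{A-N}, which
we recall first.

The photon space ${\cal H}_{ph}$ is the symmetric Fock space over the maps $f\in L^2(\R^3,\C^3)$ with
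$k\cdot f(k)=0$. Given $h>0$, the photon energy and the components of the magnetic field at
$z\in\R^3$ are
\be\label{field}
H_{ph}=h\,{\rm d}\Gamma(|k|),\qquad B_j(z)=\sqrt h\,\Phi_S(f_{j,z}),\qquad
f_{j,z}(k)=i\,\frac{\chi(k)|k|^{1/2}}{(2\pi)^{3/2}}\,e^{-ik\cdot z}\,\frac{k\wedge e_j}{|k|},
\ee
where $\Phi_S$ is the Segal field and $(e_1,e_2,e_3)$ is the canonical basis. To define the
ultraviolet cutoff $\chi$, we fix a real, radial, smooth function $\varphi$ with integral $1$,
supported in the unit ball. For $0<\rho\leq 1/4$ we set
\be\label{cutoff}
\varphi_\rho(z)=\rho^{-3}\varphi(z/\rho),\qquad \chi(k)=\int\varphi_\rho(z)e^{-ik\cdot z}dz,\qquad
\kappa=\frac23\int\varphi_\rho(z)^2dz .
\ee
Thus $\rho$ is the radius of a particle, $\chi$ tends to $1$ as $\rho$ tends to $0$, and $\kappa$ is
a constant multiple of $\rho^{-3}$. There is no infrared cutoff.

The particles occupy a rectangular lattice with spacings $1$ and $\ell>1$. The site
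$x=(x_1,x_2)\in\Z^2$ is located at $\tilde x=(x_1,\ell x_2,0)$ and carries the three Pauli matrices
$\sigma_x=(\sigma_{x,1},\sigma_{x,2},\sigma_{x,3})$. For a finite set $\Lambda\subset\Z^2$ and applied
fields $\beta_x\in\R^3$, the Hamiltonian in ${\cal H}_{ph}\otimes(\C^2)^{\otimes\Lambda}$ is
\be\label{ham}
H_\Lambda=H_{ph}+h\sum_{x\in\Lambda}\big(\beta_x+B(\tilde x)\big)\cdot\sigma_x .
\ee
It contains no direct interaction between the spins.

Equilibrium at temperature $\theta>0$ is defined in the usual way. One encloses the photons in a
periodic cube, forms the Gibbs expectation $\la\cdot\ra_\Lambda$ and the free energy
\be\label{free}
F_\Lambda=-\frac{\theta}{h^2}\log\frac{\Tr e^{-H_\Lambda/\theta}}{\Tr e^{-H_{ph}/\theta}},
\ee
and lets the side of the cube go to infinity, $\Lambda$ being fixed. These limits exist (see Section
\ref{s2}). For $\theta=0$ we set $F_\Lambda=h^{-2}\inf{\rm spec}\,H_\Lambda$.

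In Section 6 of \cite{A-N}, the particles lie in a plane orthogonal to a constant field $\beta$, and
critical energies of the associated classical system are computed. When $\chi$ tends to $1$ and a
divergent constant is removed, one finds an Ising energy with couplings $h^2/(4\pi|z|^3)$. The energy
of classical magnets also appears in the expansion of the ground state energy given in \cite{A-N-2}.
These results concern a fixed number of particles. They raise the question whether the photons
actually produce magnetic order in a large system. We answer it in the same geometry and in the same
regime $\chi\to1$.

The dipole matrix is denoted by
\be\label{dip}
D(z)=-\nabla\otimes\nabla\frac1{4\pi|z|}=\frac{|z|^2I-3z\otimes z}{4\pi|z|^5},\qquad
D_{xy}=D(\tilde x-\tilde y)\ \ (x\neq y),\qquad D_{xx}=0 .
\ee
The two ordered configurations are $m$ and $-m$, where
\be\label{order}
m_x=(-1)^{x_2}e_1 .
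\ee
They are exchanged by the translation $\tau x=(x_1,x_2+1)$. We write $\la\cdot\ra^\pm_\Lambda$ for the
Gibbs expectation when the sites outside $\Lambda$ carry classical magnets $\pm m$, that is, when
\be\label{bc}
\beta_x=\beta\pm h\sum_{y\notin\Lambda}D_{xy}m_y .
\ee
The boundary term tends to $0$ as the distance from $x$ to the complement of $\Lambda$ grows.

\begin{theo}\label{t1}
Let $\ell>1$ and $0<\delta<1$. There exists $c>0$, depending only on $\ell$, $\delta$ and $\varphi$,
with the following property. Let $h>0$ be arbitrary and suppose that
\be\label{hyp}
\rho\leq c\min(1,h^2),\qquad |\beta|\leq ch,\qquad 0<\theta\leq ch^2 .
\ee
Then, for every rectangle $\Lambda\subset\Z^2$ and every $x\in\Lambda$,
\be\label{main}
\big|\la\sigma_x\ra^\pm_\Lambda\mp m_x\big|\leq\delta,\qquad
\big|\la B(\tilde x)\ra^\pm_\Lambda\pm h\kappa\,m_x\big|\leq\delta\,h\kappa .
\ee
\end{theo}

The boundary condition therefore selects one of two phases, however far the boundary is. The next
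result expresses the transition without boundary fields. For $\eta\in\R$, take
$\beta_x=\beta-h\eta\,m_x$ and $\Lambda_L=\{1,\dots,L\}^2$.

\begin{theo}\label{t2}
For all $h>0$, $\beta\in\R^3$, $\rho\leq1/4$ and $\theta\geq0$, the limit
$f(\theta,\eta)=\lim_{L\to\infty}L^{-2}F_{\Lambda_L}$ exists and is an even concave function of $\eta$.

$(i)$ Under the hypotheses (\ref{hyp}), where $\theta=0$ is also allowed, one has
\be\label{kink}
f(\theta,\eta)\leq f(\theta,0)-(1-\delta)|\eta|,\qquad\eta\in\R .
\ee
$(ii)$ There exists $C>0$, depending only on $\ell$ and $\varphi$, such that $f(\theta,\cdot)$ is
analytic near $\eta=0$ whenever $\theta\geq Ch^2$.
\end{theo}

The spontaneous staggered magnetization $-\partial_\eta f(\theta,0^+)$ is thus at least $1-\delta$ at
low temperature and vanishes at high temperature. The transition takes place at a temperature of order
$h^2$. The ordered spins lie in the plane of the lattice, unlike the critical points of \cite{A-N}.
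We stress that $\rho$ is small in terms of $h$. The limit $h\to0$ at fixed $\rho$, the square lattice
and three dimensional lattices are not covered.

A phase transition caused by the radiation field was discovered by Hepp and Lieb \cite{H-L-1} in the
Dicke model, where $N$ two level systems are coupled with strength $N^{-1/2}$ to finitely many modes.
This model is of mean field type. Bounds for infinitely many modes are given in \cite{H-L-2}. Whether
the transition survives with all the modes and a local coupling has been much discussed in the physics
literature. The diamagnetic term suppresses it for electric dipoles \cite{R-W-Z}, but this objection
does not apply to spins \cite{K-A-H}. At the level of mean field or linear response theory, it is
understood as an electrostatic or magnetostatic instability \cite{K}\cite{A-P}. The transition of the
spin-boson model \cite{S-D}\cite{B-H-K-P} is of another kind, since it concerns one spin with an
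infrared singular coupling. To our knowledge, Theorems \ref{t1} and \ref{t2} give the first proof of a
phase transition for an extended quantum system coupled to all the modes of the quantized
electromagnetic field.

For classical dipoles with instantaneous interactions, order is known from reflection positivity
\cite{F-I-L-S}\cite{F-S}\cite{G}. Such results can be transferred to large quantum spins when the
quantum model is itself reflection positive \cite{B-C-S}. We know of no such property for (\ref{ham}).
Quantum Pirogov-Sinai theory \cite{B-K-U}\cite{D-F-F} applies to interactions with exponential decay.
Here the effective interaction is retarded, the weights in the functional integral are complex, and the
decay is $|x|^{-3}$. In two dimensions, an arbitrarily weak interaction with this decay can destroy
order \cite{B-C-K}.

The proof has three ingredients. First, we interpolate between covariances of the field, as in
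\cite{SL}\cite{G-J}. Each intermediate model has a selfadjoint Hamiltonian, so its correlation functions
are bounded in spite of the complex weights. This allows us to remove, insert or move spins while the
divergent self-energies cancel exactly (Section \ref{s2}). Second, when $\rho$ is small, the magnetic
field at each particle has an almost constant length and a slowly moving direction. This picture comes
from the strong coupling theory of Pauli and Dancoff \cite{P-D}. We turn it into large deviation bounds
for these directions, uniformly in the volume and down to zero temperature (Sections \ref{s3} and
\ref{s4}). Third, we erase a contour by translating its interior, following Dobrushin \cite{D}. A
translation changes the interaction only by ${\cal O}(|x|^{-4})$, which is small enough in two
dimensions. The classical estimate required for this is proved in Section \ref{s5}, Theorem \ref{t1} in
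Section \ref{s6} and Theorem \ref{t2} in Section \ref{s7}.

\section{Integration over the photons.}\label{s2}

From now on we use the reduced quantities
$$
T=\theta/h^2,\qquad b_x=\beta_x/h,\qquad \Phi_x=B(\tilde x)/h,\qquad u_x=-\Phi_x/\kappa,\qquad
K_0=H_{ph}/h^2 ,
$$
so that $h^{-2}H_\Lambda=K_0+\sum_x(b_x+\Phi_x)\cdot\sigma_x$. The components of the $u_x$ commute with
each other. The small parameter is
\be\label{eps}
\eps=\max(\rho,\ \rho h^{-2},\ T).
\ee
Constants $c$, $C$ depend only on $\ell$ and $\varphi$, unless stated otherwise. On $\Z^2$, $|x|$ is the
sup norm, and $\|\cdot\|_1$ is the $L^1(\R)$ norm in the variable $t$.

The vacuum covariance of the fields $\Phi_x$ in imaginary time is
\be\label{cov}
G_{xy}(t)=\frac1{2h(2\pi)^3}\int\chi(k)^2|k|\Big(I-\frac{k\otimes k}{|k|^2}\Big)
e^{ik\cdot(\tilde x-\tilde y)}e^{-|k||t|/h}dk .
\ee
On a finite set $\Lambda$ it has the form
\be\label{spec}
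G(t)=\int_0^\infty e^{-\omega|t|}\,\Sigma(d\omega),\qquad
\int_0^\infty(\omega+\omega^{-1})\,\Tr\Sigma(d\omega)<\infty ,
\ee
where $\Sigma$ is a measure with values in the real positive semidefinite matrices of order
$3|\Lambda|$.

\begin{lemm}\label{lcov}
For $x\neq y$ one has
\be\label{off}
\int_\R G_{xy}(t)dt=-D_{xy},\qquad \|G_{xy}\|_1\leq C|x-y|^{-3},\qquad
h\|\partial_tG_{xy}\|_1\leq C|x-y|^{-4},
\ee
and, if $|x-y|\geq2$,
\be\label{shift}
\|G_{\tau x,y}-G_{xy}\|_1+\|D_{\tau x,y}-D_{xy}\|\leq C|x-y|^{-4}.
\ee
One has $G_{xx}(t)=\kappa q(t)I$, where $q$ is an even probability density, decreasing in $|t|$, with
$q(0)\leq C/(h\rho)$ and $\int|t|q(t)dt\leq Ch\rho$. Finally, $\int\omega\,\Sigma(d\omega)$ is
$Ch^{-2}\rho^{-5}$ times the identity matrix.
\end{lemm}

{\it Proof.} For $\chi=1$, $h=1$, $t\neq0$ and $z=\tilde x-\tilde y$, the integral (\ref{cov}) equals
$$
G^0(z,t)=\big(I\partial_t^2+\nabla\otimes\nabla\big)\frac1{4\pi^2(t^2+|z|^2)}
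=\frac{(t^2-|z|^2)I+2z\otimes z}{\pi^2(t^2+|z|^2)^3}.
$$
Hence $G_{xy}(t)=h^{-1}\big(\varphi_\rho*\varphi_\rho*G^0(\cdot,t/h)\big)(\tilde x-\tilde y)$. The function
$G^0$ is smooth outside the origin of $\R^4$ and homogeneous of degree $-4$, and
$\varphi_\rho*\varphi_\rho$ is supported in the ball of radius $1/2$. This gives the inequalities in
(\ref{off}) and (\ref{shift}). One has $\int G^0(z,t)dt=-D(z)$, and this harmonic function is unchanged
by the radial convolution. For $x=y$, rotation invariance and scaling in (\ref{cov}) give
$q(t)=(h\rho)^{-1}q_1(t/(h\rho))$, with a fixed function $q_1$ which is ${\cal O}(t^{-4})$. Lastly,
$\int\omega\,\Sigma_{xy}(d\omega)$ is a constant multiple of
$h^{-2}(\nabla\otimes\nabla-I\Delta)(\varphi_\rho*\varphi_\rho)(\tilde x-\tilde y)$, which vanishes for
$x\neq y$.

\hfill$\Box$

{\it A class of systems.} We need to vary the covariance and to add potentials. Let $G$ be any kernel
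of the form (\ref{spec}). Let $\Phi(t)$ be the centered Gaussian process, periodic with period $1/T$,
whose covariance is $G^T(t)=\sum_{j\in\Z}G(t+j/T)$, and let $u=-\Phi/\kappa$. Given fields $b_x$ and
smooth potentials $V_x:\R^3\to\R$, bounded with their derivatives, set
\be\label{FK}
Z=\E\ \Tr\ {\cal T}\exp\Big(-\int_0^{1/T}\sum_{x\in\Lambda}
\big[(b_x+\Phi_x(t))\cdot\sigma_x+V_x(u_x(t))\big]dt\Big),\qquad F=-T\log Z .
\ee
The trace is over the spins and ${\cal T}$ denotes time ordering. If the $O_j$ are functions of $u$ with
values in the spin matrices, then $\la O_1(t_1)\cdots O_p(t_p)\ra$ is obtained by inserting them in
(\ref{FK}) at the times $t_j$ (modulo $1/T$) and dividing by $Z$.

When $\Sigma$ has finite support, (\ref{FK}) is the Feynman-Kac formula for
$\Tr e^{-K/T}/\Tr e^{-K_0/T}$, where
$$
K=K_0+\sum_x\big[(b_x+\Phi_x)\cdot\sigma_x+V_x(u_x)\big].
$$
Here $K_0$ describes finitely many harmonic oscillators, and the $\Phi_x$ are linear functions of their
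positions. A general $\Sigma$ is approximated by such measures: one restricts $\omega$ to $[1/n,n]$ and
replaces it by a step function with relative error $1/n$. The Gaussian processes then converge in law,
and the integrand of (\ref{FK}) is bounded by a constant times $\exp\int\sum_x|\Phi_x(t)|dt$. Therefore
$Z$ and the correlation functions converge. The limit of $Z$ is positive, by the Gibbs variational
principle for the approximations. The same argument applies to the periodic cube of Section \ref{s1}.
Thus, for the covariance (\ref{cov}) and $V_x=0$, formula (\ref{FK}) gives $F_\Lambda$ and
$\la\cdot\ra_\Lambda$.

We say that a system is {\it admissible} if its covariance is $s_{xy}G_{xy}$, where $G$ is given by
(\ref{cov}) and $(s_{xy})$ is a positive semidefinite matrix with $0\leq s_{xy}\leq 1$ and $s_{xx}=1$,
and if $|\nabla V_x|\leq\kappa$. We write $F(W)$ for the free energy obtained by adding to $K$ a term
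$W$, which is a sum of potentials and of applied fields.

\begin{lemm}\label{lop}
For every system (\ref{FK}) one has
\be\label{holder}
|\la O_1(t_1)\cdots O_p(t_p)\ra|\leq\prod_j\|O_j\|,\qquad F(W)\leq F+\la W\ra ,
\ee
and $|\la O_1(t)O_2(0)\ra|^2\leq\la O_1^2\ra\la O_2^2\ra$ if $O_1$, $O_2$ are selfadjoint and of
polynomial growth.

Suppose that the system is admissible and that $W$ is a sum of potentials. Let $g(u)$ be a Lipschitz
function with values in $[0,1]$ and $p=\la g^2\ra>0$. Let $g_1$ be bounded and continuous with
$|\nabla g|^2\leq g_1$. Then
\be\label{loc}
F(W)\leq F+T\log\frac1p+\frac{\la g^2W\ra+C\eps\la g_1\ra}{p}.
\ee
\end{lemm}

{\it Proof.} It suffices to consider finitely many oscillators and to pass to the limit. Let $\varrho$
be the Gibbs state. The inequalities (\ref{holder}) are H\"older's inequality for traces and the Gibbs
variational principle. The next one follows from the Cauchy-Schwarz inequality in an eigenbasis of
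$\varrho$, together with $a^{s}b^{1-s}\leq sa+(1-s)b$.

For (\ref{loc}), we use $g\varrho g/p$ as a trial state. Subtract a constant from $K$ so that
$\varrho=e^{(F-K)/T}$. The operator $g\varrho g$ has the same nonzero eigenvalues as
$\varrho_1=\varrho^{1/2}g^2\varrho^{1/2}$, and $\varrho_1\leq\varrho$. Since the logarithm is operator
monotone,
$$
T\,\Tr\varrho_1\log\varrho_1\leq T\,\Tr\varrho_1\log\varrho=pF-\la g^2K\ra .
$$
The variational principle then gives
$$
F(W)\leq F+T\log\frac1p+\frac{\la g^2W\ra+\la gKg\ra-\la g^2K\ra}{p}.
$$
The difference $\la gKg\ra-\la g^2K\ra$ is half the expectation of $[g,[K_0,g]]$. Hence it is the
expectation of the quadratic form with matrix $\kappa^{-2}\int\omega\,\Sigma(d\omega)$, evaluated at
$\nabla g$. In the limit, Lemma \ref{lcov} shows that this matrix is $C\rho h^{-2}$ times the identity.

\hfill$\Box$

The derivative of the integrand of (\ref{FK}) with respect to $\Phi_x(t)$ is the insertion of $-J_x(t)$,
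where
\be\label{source}
J_x=\sigma_x-\kappa^{-1}(\nabla V_x)(u_x).
\ee
The next Lemma is the basic tool for comparing two systems.

\begin{lemm}\label{lint}
Consider two systems on $\Lambda$ with covariances $G^{(0)}$, $G^{(1)}$, fields $b^{(0)}$, $b^{(1)}$ and
the same potentials, with $|\nabla V_x|\leq\kappa$. Suppose that $G^{(0)}_{xx}=G^{(1)}_{xx}$ whenever
$V_x\neq0$. Set $\dot G=G^{(1)}-G^{(0)}$ and $\dot b=b^{(1)}-b^{(0)}$, and let $F^{(s)}$ be the free energy
for $G^{(0)}+s\dot G$ and $b^{(0)}+s\dot b$. Then, for $0<s<1$,
\be\label{deriv}
\frac{dF^{(s)}}{ds}=\sum_x\dot b_x\cdot\la\sigma_x\ra_s
-\frac12\sum_{x,y}\int_\R\big\la J_x(t)\cdot\dot G_{xy}(t)J_y(0)\big\ra_s\,dt .
\ee
In particular,
\be\label{lip}
|F^{(1)}-F^{(0)}|\leq\sum_x|\dot b_x|+C\sum_{x,y}\|\dot G_{xy}\|_1 .
\ee
\end{lemm}

{\it Proof.} Write $\Phi=\sqrt s\,\Phi^{(1)}+\sqrt{1-s}\,\Phi^{(0)}$ with independent processes,
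differentiate (\ref{FK}) and integrate by parts with respect to the Gaussian measure. The derivative of
the covariance is contracted with two derivatives of the integrand. These are insertions of $J_x(t)$ and
$J_y(t')$, and the term containing $\nabla^2V_x$ is absent by hypothesis. Invariance under time
translations removes one integral, and unfolding the periodization gives (\ref{deriv}). The intermediate
covariances have the form (\ref{spec}). Therefore (\ref{holder}) applies for each $s$, which proves
(\ref{lip}).

\hfill$\Box$

\begin{lemm}\label{lparts}
In an admissible system with $\eps\leq1$, one has $\la|u_x|^4\ra\leq C$. Moreover, for each spin matrix
$O$ of norm $1$,
\be\label{parts}
\Big|\la u_x(t)O(0)\ra-\int_\R q(t-t')\la\sigma_x(t')O(0)\ra\,dt'\Big|
\leq C\rho^3\big(1+\|\nabla V_x\|_\infty\big).
\ee
\end{lemm}

{\it Proof.} Gaussian integration by parts gives
$$
\la u_x(t)O(0)\ra=\kappa^{-1}\sum_ys_{xy}\int_\R G_{xy}(t-t')\la J_y(t')O(0)\ra\,dt'.
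$$
By (\ref{off}) and (\ref{holder}), the terms $y\neq x$ contribute at most $C/\kappa$. The term $y=x$
gives (\ref{parts}).

The Gaussian variance of each component of $u_x(0)$ is
\be\label{var}
\kappa^{-1}\sum_jq(j/T)\leq\kappa^{-1}(q(0)+T)\leq C\eps^2 .
\ee
Let $\xi$ be a unit vector. By the Cameron-Martin formula, inserting $e^{\xi\cdot u_x(0)}$ in (\ref{FK})
multiplies $Z$ by a bounded factor and shifts $\Phi_y(t)$ by $-\kappa^{-1}s_{xy}G^T_{yx}(t)\xi$. The shift
adds to the exponent a term whose norm has a time integral at most $C$. Expanding in this term and using
(\ref{holder}), we get $\la e^{\xi\cdot u_x}\ra\leq C$. This bounds the fourth moment.

\hfill$\Box$

\section{The photon cloud of one spin.}\label{s3}

In this Section, $\Lambda$ has one point and $b=0$. The free energy with potential $V$ is denoted by
$F_1(V)$. The self-energy $F_1(0)$ is of order $\rho^{-3}$ and we shall not need its value. With
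$\psi(t)=t/(1+t)$, we use the two potentials
\be\label{pot}
V_\nu(u)=\mu\,\psi(|u-\nu|^2),\qquad U(u)=\psi\big((|u|^2-1)^2\big),
\ee
where $\mu\geq1$ and $\nu$ belongs to the unit sphere $S^2$. The symbol $o(1)$ denotes a quantity which,
for fixed $\mu$, tends to $0$ with $\eps$, uniformly in all the other data.

\begin{prop}\label{pone}
One has
\be\label{one}
0\leq F_1(V_\nu)-F_1(0)\leq o(1),\qquad F_1(-\mu U)\geq F_1(0)-o(1).
\ee
\end{prop}

{\it Proof.} Let $V$ be either $0$ or $-\mu U$. We first show that $u$ is concentrated near $S^2$ in the
corresponding Gibbs state. We use the variational principle for finitely many oscillators and pass to
the limit.

Take as a trial state the spin along $e_3$ and the Gibbs state of $K_0+\Phi\cdot e_3$. This gives
$F_1(V)\leq-\kappa/2$. For a lower bound, we compare with the quadratic Hamiltonian
$K_0-(1-\eps)|\Phi|^2/(2\kappa)$, acting trivially on the spin. The Fourier transform of $q$ satisfies
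$0\leq\widehat q\leq1$. By the Gaussian formula and (\ref{var}), the free energy of this Hamiltonian is
$$
-T\log2+\frac{3T}2\sum_{j\in\Z}\log\big(1-(1-\eps)\widehat q(2\pi jT)\big)
\geq-T\log 2-\frac{3}{2\eps}\sum_jq(j/T)\geq-C\kappa\eps .
$$
Since $\sigma\cdot\Phi\geq-\kappa|u|$ and $V\geq-\mu$, it follows that
$$
-\frac\kappa2\geq F_1(V)\geq-C\kappa\eps-\mu+\kappa\Big\la\frac{1-\eps}2|u|^2-|u|\Big\ra .
$$
With the moment bound of Lemma \ref{lparts}, we obtain
\be\label{conc}
\big\la(|u|-1)^2\big\ra\leq C\eps+C\mu\rho^3 .
\ee

For $V=-\mu U$, (\ref{holder}) gives $F_1(0)\leq F_1(-\mu U)+\mu\la U\ra$, and $\la U\ra=o(1)$ by
(\ref{conc}). This is the second inequality in (\ref{one}).

For $V=0$, the law of $u$ is rotation invariant, since $G_{xx}$ is scalar. Fix a small $\alpha>0$. Choose
$g$ equal to $1$ for $|u-\nu|\leq\alpha$ and to $0$ for $|u-\nu|\geq2\alpha$, with $|\nabla g|\leq1/\alpha$.
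By (\ref{conc}), $\la g^2\ra\geq c\alpha^2$ for small $\eps$. Then (\ref{loc}) gives
$$
F_1(V_\nu)-F_1(0)\leq T\log\frac1{c\alpha^2}+4\mu\alpha^2+\frac{C\eps}{\alpha^4}.
$$
We let $\eps$ and then $\alpha$ tend to $0$. The lower bound holds because $V_\nu\geq0$.

\hfill$\Box$

\section{Frozen spins and large deviations.}\label{s4}

We now consider the physical system on a finite set $\Lambda$, with free energy $F$. We suppose that
$|b_x|\leq b_0$, where $b_0=1+\sum_y\|D_{0y}\|$. The commuting operators $u_x$ have a joint law $\PP$ in
the Gibbs state. Set $n_x=u_x/|u_x|$, with an arbitrary value in $S^2$ if $u_x=0$.

Let $\Gamma\subset\Lambda$ be nonempty and $\nu=(\nu_x)\in(S^2)^\Gamma$. If the spins of $\Gamma$ are
replaced by classical magnets $\nu_x$, the natural free energy is
\be\label{Psi}
\Psi_\Gamma(\nu)=F_{\Lambda\setminus\Gamma}^{\,\nu}+|\Gamma|F_1(0)+\sum_{x\in\Gamma}b_x\cdot\nu_x
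+\frac12\sum_{x,y\in\Gamma}\nu_x\cdot D_{xy}\nu_y .
\ee
Here $F^{\,\nu}_{\Lambda\setminus\Gamma}$ is the free energy of the quantum system on
$\Lambda\setminus\Gamma$ in the fields $b_y+\sum_{x\in\Gamma}D_{yx}\nu_x$. The point of the estimates below
is that their errors are proportional to $|\Gamma|$ and independent of $\Lambda$.

We begin with a rough estimate. Consider an admissible system without potentials and with
$|b_x|\leq b_0$ on $\Gamma$, and add potentials $V_x$, $x\in\Gamma$, with $|\nabla V_x|\leq\kappa$. Set to
zero the fields on $\Gamma$ and all the covariances between a site of $\Gamma$ and another site. The
expression (\ref{FK}) then factorizes. Applying (\ref{lip}) and (\ref{off}), with and without the
potentials, we get
\be\label{rough}
\Big|F\Big(\sum_{x\in\Gamma}V_x\Big)-F-\sum_{x\in\Gamma}\big(F_1(V_x)-F_1(0)\big)\Big|\leq C|\Gamma| .
\ee

\begin{prop}\label{pfrozen}
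Set $W_\nu=\sum_{x\in\Gamma}V_{\nu_x}(u_x)$. Then
\be\label{frozen}
|F(W_\nu)-\Psi_\Gamma(\nu)|\leq\big(C\mu^{-1/4}+o(1)\big)|\Gamma| .
\ee
\end{prop}

{\it Proof.} For $0\leq s\leq1$, consider the following admissible system with potential $W_\nu$. The
covariance $G_{xy}$ is multiplied by $s$ when $x\neq y$ and $\{x,y\}$ meets $\Gamma$. The fields are
$sb_x$ on $\Gamma$ and $b_y+(1-s)\sum_{x\in\Gamma}D_{yx}\nu_x$ outside $\Gamma$. Its free energy satisfies
$F^{(1)}=F(W_\nu)$ and, by Proposition \ref{pone},
$$
F^{(0)}=F^{\,\nu}_{\Lambda\setminus\Gamma}+|\Gamma|\big(F_1(0)+o(1)\big).
$$
We first show that $u_x$ is close to $\nu_x$ for all $s$. By (\ref{holder}), $\la W_\nu\ra_s$ is at most
the difference between the free energies with and without $W_\nu$. By (\ref{rough}) and (\ref{one}), this
difference is at most $C|\Gamma|$ for small $\eps$, with $C$ independent of $\mu$. Set
$\Delta_x=\la|u_x-\nu_x|^2\ra_s^{1/2}$. The Cauchy-Schwarz inequality and the fourth moment bound give
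$\Delta_x^4\leq C\la\psi(|u_x-\nu_x|^2)\ra_s$. Consequently,
\be\label{Delta}
\sum_{x\in\Gamma}\Delta_x\leq C\mu^{-1/4}|\Gamma| .
\ee

Next we evaluate (\ref{deriv}). Let $x\in\Gamma$ and $y\neq x$. In the integral of
$\la J_x(t)\cdot G_{xy}(t)J_y(0)\ra_s$, we may replace $J$ by $\sigma$ with an error $o(1)|x-y|^{-3}$. We
may then replace $G_{xy}$ by $G_{xy}*q$, because Lemma \ref{lcov} gives
$\|G_{xy}*q-G_{xy}\|_1\leq C\rho|x-y|^{-4}$. By (\ref{parts}), the convolution turns $\sigma_x(t)$ into
$u_x(t)$. Finally, by the Cauchy-Schwarz inequality of Lemma \ref{lop}, we may replace $u_x(t)$ by $\nu_x$.
Using the first formula in (\ref{off}), we obtain
$$
\Big|\int_\R\la J_x(t)\cdot G_{xy}(t)J_y(0)\ra_s\,dt+\nu_x\cdot D_{xy}\la\sigma_y\ra_s\Big|
\leq\big(C\Delta_x+o(1)\big)|x-y|^{-3}.
$$
Moreover, (\ref{parts}) with $O=I$ gives $|\la\sigma_y\ra_s-\nu_y|\leq\Delta_y+o(1)$ for $y\in\Gamma$.

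In (\ref{deriv}), the terms with $x\in\Gamma$ and $y\notin\Gamma$ therefore cancel the derivative of the
fields outside $\Gamma$, up to these errors. There remains
$$
\Big|\frac{dF^{(s)}}{ds}-\sum_{x\in\Gamma}b_x\cdot\nu_x-\frac12\sum_{x,y\in\Gamma}\nu_x\cdot D_{xy}\nu_y\Big|
\leq\sum_{x\in\Gamma}\big(C\Delta_x+o(1)\big).
$$
We integrate over $s$ and use (\ref{Delta}).

\hfill$\Box$

The following Lemma converts a free energy estimate into an exponential bound for a probability. It plays
the role of the exponential localization of Fr\"ohlich and Lieb \cite{F-L}.

\begin{lemm}\label{lcher}
Let $\alpha$, $M$ and $M_1$ be positive. If $\eps$ is small enough in terms of these numbers, then every
sum of potentials $W=\sum_{x\in\Gamma}V_x(u_x)$ with $|\nabla V_x|\leq M_1$ satisfies
\be\label{cher}
\PP\big(W\leq F(W)-F-\alpha|\Gamma|\big)\leq e^{-M|\Gamma|}.
\ee
\end{lemm}

{\it Proof.} Set $t=F(W)-F-\alpha|\Gamma|$, $\lambda=(M+2)/\alpha$, $a=e^{-\lambda\alpha|\Gamma|/2}$ and
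$$
g=\big(\min(1,e^{-\lambda(W-t)})-a\big)_+,\qquad p=\la g^2\ra .
$$
On the support of $g$ one has $W\leq t+\alpha|\Gamma|/2$. Also,
$|\nabla g|^2\leq\lambda^2M_1^2|\Gamma|(g+a)^2$. If $p\geq a^2$, then $\la(g+a)^2\ra\leq4p$ and
(\ref{loc}) gives
$$
\frac\alpha2|\Gamma|\leq T\lambda\alpha|\Gamma|+4C\eps\lambda^2M_1^2|\Gamma| .
$$
This is impossible for small $\eps$, so $p<a^2$. Since $g=1-a\geq1/2$ when $W\leq t$, the probability in
(\ref{cher}) is at most $4a^2\leq e^{-M|\Gamma|}$.

\hfill$\Box$

\begin{prop}\label{pld}
Let $\alpha$ and $M$ be positive. If $\eps$ is small enough in terms of $\alpha$ and $M$, the following
statements hold for all $\Gamma\subset\Lambda$.

$(i)$ One has $F\leq\Psi_\Gamma(\nu)+\alpha|\Gamma|$ for every $\nu\in(S^2)^\Gamma$.

$(ii)$ One has $\PP\big(\sum_{x\in\Gamma}U(u_x)\geq\alpha|\Gamma|\big)\leq e^{-M|\Gamma|}$.

$(iii)$ One has $\PP\big(\Psi_\Gamma(n|_\Gamma)\geq F+\alpha|\Gamma|\big)\leq e^{-M|\Gamma|}$.
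\end{prop}

{\it Proof.} Fix $\mu$ such that the right hand side of (\ref{frozen}) is at most $\alpha|\Gamma|/4$ for
small $\eps$. Then $(i)$ follows from $F\leq F(W_\nu)$.

For $(ii)$, take $W=-\mu'\sum_{x\in\Gamma}U(u_x)$. By (\ref{rough}) and (\ref{one}),
$F(W)-F\geq-C_1|\Gamma|$ for small $\eps$, where $C_1$ does not depend on $\mu'$. We choose
$\mu'=(C_1+1)/\alpha$ and apply Lemma \ref{lcher} with $1$ in place of $\alpha$.

For $(iii)$, set $\alpha_1=\alpha/(16\mu)$ and divide $S^2$ into $N_1$ cells of diameter at most
$\sqrt{\alpha_1}$. Let ${\cal A}$ be the set of those $\nu$ for which
$\Psi_\Gamma(\nu)\geq F+\alpha|\Gamma|$. In each product of cells which meets ${\cal A}$, choose a point
$\nu\in{\cal A}$. It satisfies $F(W_\nu)-F\geq3\alpha|\Gamma|/4$. Suppose that $n|_\Gamma$ lies in this
product of cells and that $\sum_{x\in\Gamma}U(u_x)<\alpha_1|\Gamma|$. Since
$$
\psi(|u_x-\nu_x|^2)\leq2U(u_x)+2|n_x-\nu_x|^2,
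$$
we then have $W_\nu\leq\alpha|\Gamma|/4\leq F(W_\nu)-F-\alpha|\Gamma|/2$. For any given $M'$ and small
$\eps$, Lemma \ref{lcher} and $(ii)$ thus bound the probability in $(iii)$ by
$(N_1^{|\Gamma|}+1)e^{-M'|\Gamma|}$. It remains to take $M'$ large.

\hfill$\Box$

One may take $\Gamma=\Lambda$ in $(i)$ and $(iii)$. One finds that $F-|\Lambda|F_1(0)$ differs from the
minimal energy of classical magnets by at most $\alpha|\Lambda|$. In this sense, the limit $\chi\to1$ of
the quantum model is classical for each fixed $h$.

\section{Classical ground states.}\label{s5}

We show that $m$ and $-m$ are nondegenerate minima of the classical dipole energy. We use the Fourier
method of Luttinger and Tisza \cite{L-T}. The first step is a Fourier form of the reflection positivity of
classical dipoles \cite{F-I-L-S}\cite{F-S}.

We regard $D=(D_{xy})$ as a convolution operator on the maps $v:\Z^2\to\R^3$, whose scalar product is
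denoted by $(\cdot,\cdot)$. Set
$$
\widehat D(k)=\sum_xD_{x0}\,e^{-ik\cdot x},\qquad k\in[-\pi,\pi]^2,\qquad
\lambda_0=\widehat D_{11}(0,\pi),\qquad A=D-\lambda_0 .
$$
With $x\sim y$ running over the edges of $\Z^2$, we also set
\be\label{Q}
Q(v)=\sum_x\big(v_{x,2}^2+v_{x,3}^2\big)+\sum_{x\sim y}\big(m_x\cdot v_x-m_y\cdot v_y\big)^2 .
\ee

\begin{prop}\label{pLT}
For every $\ell>1$, one has $Am=0$ and there exists $c>0$ such that $(v,Av)\geq c\,Q(v)$ for all finitely
supported $v$.
\end{prop}

{\it Proof.} One has $\widehat D_{13}=\widehat D_{23}=0$, and $\widehat D_{12}(0,\pi)=0$ by symmetry. Hence
$Am=0$. By the Plancherel formula, we have to prove that
\be\label{goal}
\widehat D(k)-\lambda_0\geq c\ {\rm diag}\big(2-\cos k_1+\cos k_2,\ 1,\ 1\big).
\ee

{\it Reduction to the diagonal entries.} Let $N(k)$ be the upper left $2\times2$ block of $\widehat D(k)$
minus the matrix ${\rm diag}(\widehat D_{11}(k_1,\pi),\widehat D_{22}(k_1,0))$. The row $x_2=0$ does not
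contribute to $N(k)$. For the other rows, we use
$$
\frac1{4\pi|z|}=\int_{\R^2}\frac{e^{i\xi z_1+ipz_3-\omega|z_2|}}{2\omega}\,\frac{d\xi\,dp}{(2\pi)^2},
\qquad\omega=(\xi^2+p^2)^{1/2}.
$$
We sum over $x_1$ with the Poisson formula and over $x_2$ with the geometric series. With
$y=e^{-\omega\ell}$, the result for $k_1\neq0$ is
$$
N(k)=\sum_{\xi\in k_1+2\pi\Z}\int_\R\frac{y\,dp}{2\pi\omega(1-2y\cos k_2+y^2)}
\begin{pmatrix}\xi^2\frac{1-y}{1+y}(1+\cos k_2)&\xi\omega\sin k_2\\[3pt]
\xi\omega\sin k_2&\omega^2\frac{1+y}{1-y}(1-\cos k_2)\end{pmatrix}.
$$
The last matrix has nonnegative diagonal entries and zero determinant, so $N(k)\geq0$. The term
$\xi=k_1+2\pi$ gives $N_{11}(k)\geq c(1+\cos k_2)$. By continuity, this remains true for $k_1=0$. Since $N$
is nonnegative and bounded, we have for every $\alpha\in[0,1]$
$$
N\geq\alpha N\geq\alpha\ {\rm diag}(N_{11}/2,\,-N_{22}).
$$
Taking $\alpha$ small, we see that (\ref{goal}) follows from the three inequalities
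\be\label{three}
\widehat D_{11}(k_1,\pi)\geq\lambda_0+c(1-\cos k_1),\qquad
\widehat D_{22}(k_1,0)\geq\lambda_0+c,\qquad\widehat D_{33}(k)\geq\lambda_0+c .
\ee

{\it The diagonal entries.} Let $p_s(y)=(4\pi s)^{-1/2}e^{-y^2/4s}$, so that
$(4\pi|z|)^{-1}=\int_0^\infty p_s(z_1)p_s(z_2)p_s(z_3)ds$. For a spacing $a>0$ and a real $k$, set
\begin{align*}
\Theta_a(k)&=\sum_{j\in\Z}p_s(ja)e^{-ikj}=\frac1a\sum_{j\in\Z}e^{-s(k+2\pi j)^2/a^2},\\
\Xi_a(k)&=-\sum_{j\in\Z}p_s''(ja)e^{-ikj}
=\frac1a\sum_{j\in\Z}\frac{(k+2\pi j)^2}{a^2}\,e^{-s(k+2\pi j)^2/a^2}.
\end{align*}
Then $\widehat D_{jj}(k)=\int_0^\infty p_s(0)\big(X_j-p_s(0)^2/(2s)\big)ds$, where
$$
X_1=\Xi_1(k_1)\Theta_\ell(k_2),\qquad X_2=\Theta_1(k_1)\Xi_\ell(k_2),\qquad
X_3=\frac1{2s}\Theta_1(k_1)\Theta_\ell(k_2).
$$
It is enough to compare these quantities for each $s$. By the Jacobi triple product formula,
$\Theta_a(k)\geq\Theta_a(\pi)>0$.

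For $s\leq1/2$, all the terms of
$$
\Xi_1(k)-\Xi_1(0)=\sum_{j\neq0}p_s(j)\,\frac{j^2-2s}{4s^2}\,(1-\cos jk)
$$
are nonnegative, and the terms $j=\pm1$ give a multiple of $1-\cos k$. For $s\geq1/2$, the function
$y^2e^{-sy^2}$ is convex on $[\pi,\infty)$. Pairing the terms $j$ and $-j$ in the second expression of
$\Xi_1$, we get $\Xi_1(k)\geq\Xi_1(0)$ for $|k|\leq\pi$. This proves the first inequality in (\ref{three}).

The ratio $s\,\Xi_a(0)/\Theta_a(\pi)$ is a function $R(t)$ of $t=\pi^2s/a^2$. Suppose that $R$ is strictly
decreasing with $R(0^+)=1/2$. Since $\ell>1$, we then have
$$
\Xi_1(0)\Theta_\ell(\pi)<\Theta_1(\pi)\Xi_\ell(0),\qquad \Xi_1(0)<\frac1{2s}\Theta_1(\pi),
$$
and these give the two other inequalities in (\ref{three}).

{\it Monotonicity of $R$.} With $y=\pi^2/(4t)$, the two expressions of $\Theta_a$ and $\Xi_a$ give
$$
R(t)=\frac{\sum_{j\geq1}4j^2t\,e^{-(4j^2-1)t}}{\sum_{j\geq0}e^{-4j(j+1)t}}
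=\frac12\ \frac{1+2\sum_{j\geq1}(1-2j^2y)e^{-j^2y}}{1+2\sum_{j\geq1}(-1)^je^{-j^2y}} .
$$
For $t\geq1/2$, the logarithmic derivative of the first numerator is at most $1/t-3\leq-1$. That of the
first denominator is at least $-\sum_j4j(j+1)e^{-2j(j+1)}>-1/2$. Hence $R'(t)<0$.

For $t\leq1/2$ one has $y>4$. Write the second expression as $P_1(y)/(2P_2(y))$. Then $0<P_1\leq1$,
$P_2\geq1/2$, $P_1'\geq2(2y-3)e^{-y}$ and $P_2'\leq2e^{-y}$. Thus
$P_1'P_2-P_1P_2'\geq(2y-5)e^{-y}>0$. So $R$ increases with $y$, and it tends to $1/2$ as $y$ goes to
infinity.

\hfill$\Box$

\section{Contours.}\label{s6}

Let $\Lambda$ be a rectangle. A {\it configuration} is a map $n:\Z^2\to S^2$ which equals $m$ outside
$\Lambda$. Its classical energy is
$$
E(n)=\frac12\sum_{x,y\in\Lambda}n_x\cdot D_{xy}n_y+\sum_{x\in\Lambda,\,y\notin\Lambda}n_x\cdot D_{xy}m_y .
$$
Since all the vectors have length $1$, two configurations satisfy
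\be\label{diff}
E(n)-E(n')=\frac12\big(n-n',A(n+n')\big).
\ee

Fix $0<\delta<1$ and an integer $w\geq3$. Set $s_x=1$ if $n_x\cdot m_x\geq0$ and $s_x=-1$ otherwise. An
edge $x\sim y$ is {\it broken} if $s_x\neq s_y$. A site $x$ is {\it bad} if it belongs to a broken edge or
if $|n_x-s_xm_x|>\delta$. Two bad sites are linked if their distance is at most $w$. A {\it contour} is a
connected component of the set of bad sites for this relation.

Let $\gamma$ be a contour and let $d(x)$ be the distance from $x$ to $\gamma$. The bad sites of a unit
square belong to a single contour. Therefore each unit square contains an even number of the broken edges
of $\gamma$, and these edges form the boundary of a unique finite set $S=S(\gamma)$. This set is contained
in $\Lambda$ and in the smallest rectangle containing $\gamma$. The set $\{s=-1\}$ is the symmetric
difference of all the sets $S(\gamma)$.

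The set $\{d\leq w\}$ is connected and meets no other contour. Hence there is $m^\gamma\in\{m,-m\}$ such
that
\be\label{mbar}
s_xm_x=\overline m_x\quad{\rm if}\ d(x)\leq w,\qquad{\rm where}\qquad
\overline m=m^\gamma\ {\rm outside}\ S,\quad\overline m=-m^\gamma\ {\rm in}\ S .
\ee
We say that two sites are {\it separated} if exactly one of them is in $S$. For $r\geq2$ one has
\be\label{count}
\sum_{x,y\ {\rm separated},\ d(x)>r}|x-y|^{-4}\leq C|\gamma|/r .
\ee
Indeed, a shortest path from $x$ to $y$ contains a boundary edge of $S$, so $|x-y|>r$. For a given
difference $j=y-x$, there are at most $C|j||\gamma|$ separated pairs. It remains to sum $|j|^{-3}$ over
$|j|>r$.

For $2\leq r<w$, we erase the contour by a map ${\cal R}$ depending on $\gamma$, $S$, $m^\gamma$ and $r$.
The configuration $n'={\cal R}n$ is defined by
\be\label{erase}
n'_x=n_x\ \ {\rm if}\ x\notin S,\ d(x)>r,\qquad n'_{\tau x}=n_x\ \ {\rm if}\ x\in S,\ d(x)>r,
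\ee
and by $n'=m^\gamma$ at all the other sites. In the second case $\tau x\in S$, so there is no conflict. If
$\{d\leq r\}$ meets the complement of $\Lambda$, then $m^\gamma=m$ by (\ref{mbar}). Thus $n'=m$ outside
$\Lambda$.

\begin{prop}\label{pclass}
There exist $c_1>0$ and $w_0$, depending only on $\ell$ and $\delta$, with the following property for
$w\geq w_0$. If $\gamma$ is a contour of a configuration $n^0$, then $r$ can be chosen so that
\be\label{peierls}
E(n)-E({\cal R}n)\geq c_1|\gamma|
\ee
for every configuration $n$ which coincides with $n^0$ on $\{d\leq w\}$. Here $S$ and $m^\gamma$ are those
of $n^0$.
\end{prop}

{\it Proof.} Set $\zeta=n-\overline m$, so that $|\zeta_x|\leq2$, and
$e(r)=\sum_{d(x)\leq r}|\zeta_x|^2$. We split $\zeta=z+v$, where $z$ is the part of $\zeta$ in
$\{d\leq r\}$. We write $v=v_++v_-$, where $v_-$ is the part of $v$ in $S$. Let $\tau v_-$ be the translate
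of $v_-$ and set $\xi=\overline m-m^\gamma+z$. Then $\xi$ and $v_-$ have finite support, and
$$
n=m^\gamma+\xi+v_++v_-,\qquad{\cal R}n=m^\gamma+v_++\tau v_- .
$$
Since $Am^\gamma=0$ and $A$ commutes with translations, (\ref{diff}) gives
\be\label{four}
E(n)-E({\cal R}n)=\frac12(\xi,A\xi)+(A\overline m,v)+(v_--\tau v_-,Av_+)+(z,Av).
\ee

{\it The first term.} One has $Q(\xi)=Q(\overline m+z)$, and $\overline m+z=n$ on $\{d\leq r\}$. On this
set, (\ref{mbar}) implies $|\zeta_x|^2\leq2(n_{x,2}^2+n_{x,3}^2)$. On a broken edge $x\sim y$, one has
$$
(m_x\cdot n_x-m_y\cdot n_y)^2+n_{x,2}^2+n_{x,3}^2\geq1 .
$$
Each bad site thus contributes at least a multiple of $\delta^2$ to $Q(\xi)$. By Proposition \ref{pLT},
there is $c_1>0$, depending only on $\ell$ and $\delta$, such that
\be\label{gain}
\frac12(\xi,A\xi)\geq3c_1\big(|\gamma|+e(r)\big).
\ee

{\it The second and third terms.} By (\ref{shift}) and (\ref{count}), the third term is at most
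$C|\gamma|/r$ in absolute value. For the second one, let $d(x)>r$ and let $S'$ be the set of sites
separated from $x$. Since $Am=0$, one has $(A\overline m)_x=\pm2\sum_{y\in S'}D_{xy}m_y$. Using
$m_{\tau y}=-m_y$, we write
$$
2\sum_{y\in S'}D_{xy}m_y=\sum_{y\in S'}(D_{xy}-D_{x,\tau y})m_y
+\Big(\sum_{y\in S'}-\sum_{y\in\tau S'}\Big)D_{xy}m_y .
$$
The symmetric difference of $S'$ and $\tau S'$ is contained in $\gamma$. Summing over $x$ and using
(\ref{shift}) and (\ref{count}) again, we find $|(A\overline m,v)|\leq C|\gamma|/r$.

{\it The last term and the choice of $r$.} One has $|(z,Av)|\leq CX(r)$, where
$$
X(r)=\sum_{d(x)\leq r<d(y)}|\zeta_x||\zeta_y||x-y|^{-3}.
$$
Let $M\geq2$ and $r_0$ be large integers, $r_j=(2M)^jr_0$ and $w_0=r_5$. If $r_0$ is large in terms of
$M$, there is $j\leq4$ such that
\be\label{scale}
|\gamma|+e(r_{j+1})\leq r_0^{1/2}\big(|\gamma|+e(r_j)\big).
\ee
Otherwise we would have $r_0^{5/2}|\gamma|\leq|\gamma|+e(r_5)\leq C(2M)^{10}r_0^2|\gamma|$. We look for $r$
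in $[r_j,2r_j)$.

In the terms of $X(r)$ with $d(y)>r_{j+1}$, one has $|x-y|\geq Mr_j$. The set $\{d\leq r\}$ has at most
$Cr_j^2|\gamma|$ points. These terms therefore contribute at most
$$
\frac C{Mr_j}\sum_{d(x)\leq r}|\zeta_x|\leq\frac CM\big(|\gamma|\,e(r)\big)^{1/2}.
$$
We average the remaining terms over the $r_j$ possible values of $r$. A given pair occurs for a fraction at
most $\min(1,|x-y|/r_j)$ of these values. By Young's inequality and (\ref{scale}), the average is at most
$$
C\,\frac{\log r_j}{r_j}\,e(r_{j+1})\leq C\,\frac{\log r_0}{r_0^{1/2}}\big(|\gamma|+e(r_j)\big).
$$
We choose a value of $r$ for which these terms do not exceed their average. This choice depends only on the
restriction of $n$ to $\{d\leq w\}$. If $M$ and then $r_0$ are large enough, the last three terms of
(\ref{four}) add up to at most $2c_1(|\gamma|+e(r))$ in absolute value. With (\ref{gain}), this proves
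(\ref{peierls}).

\hfill$\Box$

We now transfer this inequality to the quantum system with the boundary condition $+$. The fields are
$b_x=\beta/h+\sum_{y\notin\Lambda}D_{xy}m_y$, and they satisfy $|b_x|\leq b_0$ if $|\beta|\leq h$.

\begin{prop}\label{pquant}
There exist $w$ and $c_2\in(0,1]$, depending only on $\ell$, $\delta$ and $\varphi$, such that the
following holds if $|\beta|\leq c_2h$. Let $\gamma$ be a contour of a configuration $n^0$,
$\Gamma=\Lambda\cap\{d\leq w\}$ and $\nu=n^0|_\Gamma$. Then there are $\Gamma'\subset\Lambda$ with
$|\Gamma'|=|\Gamma|$ and $\nu'\in(S^2)^{\Gamma'}$ such that
\be\label{quant}
\Psi_\Gamma(\nu)\geq\Psi_{\Gamma'}(\nu')+\frac{c_1}2|\gamma| .
\ee
\end{prop}

{\it Proof.} Take $w\geq w_0$ and $r$ as in Proposition \ref{pclass}. Set $O=\Lambda\setminus\Gamma$. For
$y\in O$, set $\pi y=\tau y$ if $y\in S$ and $\pi y=y$ otherwise. The map $\pi$ is injective from $O$ into
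$\Lambda$, and we set $\Gamma'=\Lambda\setminus\pi O$. If $n$ is a configuration equal to $\nu$ on
$\Gamma$, then $({\cal R}n)_{\pi y}=n_y$ for $y\in O$. Moreover, the restriction $\nu'$ of ${\cal R}n$ to
$\Gamma'$ does not depend on $n|_O$.

We sort the terms of the two energies according to their degree in $n|_O$:
\begin{align*}
E(n)&=E_0+\sum_{y\in O}a_y\cdot n_y+\frac12\sum_{x,y\in O}n_x\cdot D_{xy}n_y,\\
E({\cal R}n)&=E_0'+\sum_{y\in O}a'_y\cdot n_y+\frac12\sum_{x,y\in O}n_x\cdot D_{\pi x,\pi y}n_y .
\end{align*}
Only separated pairs are changed in the quadratic terms. By (\ref{shift}) and (\ref{count}), these terms
differ by at most $C|\gamma|/w$. Inequality (\ref{peierls}) holds for all $n|_O$. We choose $n_y$ opposite
to $a_y-a'_y$ and obtain
\be\label{worst}
E_0-E_0'-\sum_{y\in O}|a_y-a_y'|\geq c_1|\gamma|-C|\gamma|/w .
\ee

The quantum system defining $F^{\,\nu}_O$ has the fields $\beta/h+a_y$ and the covariance $G_{xy}$. If its
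sites are labelled by $O$, the system defining $F^{\,\nu'}_{\pi O}$ has the fields $\beta/h+a'_y$ and the
covariance $G_{\pi x,\pi y}$. By (\ref{lip}), (\ref{shift}) and (\ref{count}),
$$
F^{\,\nu}_O\geq F^{\,\nu'}_{\pi O}-\sum_{y\in O}|a_y-a'_y|-C|\gamma|/w .
$$
On the other hand, definition (\ref{Psi}) reads
$$
\Psi_\Gamma(\nu)=F^{\,\nu}_O+|\Gamma|F_1(0)+E_0+\frac\beta h\cdot\sum_{x\in\Gamma}\nu_x ,
$$
and similarly for $\Psi_{\Gamma'}(\nu')$. The self-energies cancel since $|\Gamma'|=|\Gamma|$. With
(\ref{worst}) and $|\Gamma|\leq(2w+1)^2|\gamma|$, we get
$$
\Psi_\Gamma(\nu)-\Psi_{\Gamma'}(\nu')\geq\big(c_1-C/w-2c_2(2w+1)^2\big)|\gamma| .
$$
We take $w$ large and then $c_2$ small.

\hfill$\Box$

{\it End of the proof of Theorem \ref{t1}.} The translation $\tau$ exchanges the two boundary conditions,
so we only consider the sign $+$. The directions $n_x=u_x/|u_x|$, extended by $m$ outside $\Lambda$, form a
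random configuration with law $\PP$. Fix $w$ and $c_2$ as in Proposition \ref{pquant} and set
$\alpha=c_1/(4(2w+1)^2)$. Let $M>0$, and let $\eps$ be small enough for Proposition \ref{pld} to hold.

Suppose that a given set $\gamma$ is a contour of $n$. By (\ref{quant}) and Proposition \ref{pld} $(i)$,
applied to $\Gamma'$,
$$
\Psi_\Gamma(n|_\Gamma)\geq F-\alpha|\Gamma|+\frac{c_1}2|\gamma|\geq F+\alpha|\Gamma| .
$$
A site of $\gamma$ outside $\Lambda$ has a neighbour in $\gamma\cap\Lambda$, so $|\Gamma|\geq|\gamma|/5$.
Proposition \ref{pld} $(iii)$ then gives the Peierls bound
\be\label{bound}
\PP(\gamma\ {\rm is\ a\ contour})\leq e^{-M|\gamma|/5}.
\ee
If $|n_x-m_x|>\delta$, then $x$ is bad or $s_x=-1$. In both cases $x$ lies in the smallest rectangle
containing some contour $\gamma$, and so within distance $w|\gamma|$ of $\gamma$. A given site belongs to at
most $(e(2w+1)^2)^p$ sets of $p$ sites which are connected by links of length at most $w$. Consequently,
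for $M$ large enough,
$$
\PP(|n_x-m_x|>\delta)\leq\sum_{p\geq1}(2wp+1)^2\big(e(2w+1)^2\big)^pe^{-Mp/5}\leq\delta .
$$
Proposition \ref{pld} $(ii)$ with $\Gamma=\{x\}$ also gives $\PP(U(u_x)\geq\delta^2)\leq\delta$ for small
$\eps$. Together with the fourth moment bound, this yields $|\la u_x\ra-m_x|\leq C\delta^{1/2}$. By
(\ref{parts}), $|\la\sigma_x\ra-\la u_x\ra|\leq C\rho^3$, and by definition $B(\tilde x)=-h\kappa u_x$.
Since $\delta$ is arbitrary and (\ref{hyp}) implies $\eps\leq c$, the Theorem is proved.

\hfill$\Box$

\section{Thermodynamic limit and high temperatures.}\label{s7}

This Section contains the proof of Theorem \ref{t2}. There are no potentials, and the fields are
$b_x=\beta/h-\eta\,m_x$. We shall use the elementary bound
\be\label{cut}
\sum_{x\in\Lambda_L,\ y\notin\Lambda_L}|x-y|^{-3}\leq CL\log L,\qquad L\geq2 .
\ee

{\it Zero temperature.} For fixed $\Lambda$ and fields, $F_\Lambda$ tends to
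$h^{-2}\inf{\rm spec}\,H_\Lambda$ as $T\to0$. Indeed, this is clear for the approximations with finitely many
oscillators introduced in Section \ref{s2}. Their covariances converge in the norm $\|\cdot\|_1$, so their
free energies converge uniformly in $T$ by (\ref{lip}). Their ground state energies converge as well. This
is because truncating the form factor and replacing $|k|$ by a step function change the Hamiltonian by a
quadratic form which is small relative to $K_0+1$. The finite volume inequalities used below are uniform in
$T$, and hence they also hold at $T=0$.

{\it Existence of the limit.} Let $L_0$ be even. We divide $\Lambda_L$ into translates of $\Lambda_{L_0}$ by
vectors of $L_0\Z^2$ and ${\cal O}(LL_0)$ single sites, and we set to zero the covariances between different
pieces. By (\ref{lip}) and (\ref{cut}),
$$
\limsup_{L\to\infty}\big|L^{-2}F_{\Lambda_L}-L_0^{-2}F_{\Lambda_{L_0}}\big|\leq CL_0^{-1}\log L_0 .
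$$
Hence the limit $f$ exists. It is concave in $\eta$ by (\ref{holder}). It is even because $\tau$ changes $m$
into $-m$, while $\Lambda_L$ and $\tau\Lambda_L$ differ by $2L$ sites.

{\it Proof of $(i)$.} Let $F_L^+(\eta)$ be the free energy on $\Lambda_L$ with the fields (\ref{bc}), for the
sign $+$, to which the staggered field is added. By (\ref{holder}) and Theorem \ref{t1}, for $\eta\geq0$,
$$
F_L^+(\eta)\leq F_L^+(0)-\eta\sum_{x\in\Lambda_L}m_x\cdot\la\sigma_x\ra^+_{\Lambda_L}
\leq F^+_L(0)-(1-\delta)\eta L^2 .
$$
By (\ref{lip}) and (\ref{cut}), the boundary fields change the free energy by at most $CL\log L$. Dividing by
$L^2$ and using that $f$ is even, we get (\ref{kink}).

{\it Proof of $(ii)$.} Let $\eta$ be complex with $|\eta|<T/10$. We multiply the covariances $G_{xy}$,
$x\neq y$, by a parameter $s$ and expand $Z$ in powers of $s$. As in Lemma \ref{lint}, each derivative in $s$
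selects a pair $\{x,y\}$ and inserts Pauli matrices at these two sites. They are integrated against a kernel
of total mass at most $C|x-y|^{-3}/T$. The Taylor series at $s=0$ therefore converges to $Z$ at $s=1$.

At $s=0$, the expectation factorizes over the sites. Let $Z_x(\eta)$ be the partition function of the single
site $x$. Expanding in $\eta$ and using (\ref{holder}), we get
$|Z_x(\eta)-Z_x(0)|\leq(e^{1/10}-1)Z_x(0)$. In the same way, the one site expression with any number of Pauli
matrices inserted is bounded by $e^{1/10}Z_x(0)\leq2|Z_x(\eta)|$. We group the terms of the series according
to the connected components of the graph formed by the selected pairs. This gives
$$
Z=\prod_{x\in\Lambda}Z_x(\eta)\sum_{\{X_1,\dots,X_p\}}\ \prod_{j=1}^pz(X_j),\qquad
|z(X)|\leq2^{|X|}\sum_{\cal G}\prod_{\{x,y\}\in{\cal G}}\big(e^{C|x-y|^{-3}/T}-1\big).
$$
Here the $X_j$ are disjoint subsets of $\Lambda$ with at least two points, ${\cal G}$ runs over the connected
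graphs on $X$, and $z(X)$ is holomorphic in $\eta$. Extracting a spanning tree from ${\cal G}$, we obtain for
$T\geq1$
$$
\sum_{X\ni x}|z(X)|e^{|X|}\leq\sum_{p\geq2}(C/T)^{p-1}.
$$
This is at most $1$ when $T$ exceeds a constant depending only on $\ell$ and $\varphi$. Under this condition,
the theorem of Koteck\'y and Preiss \cite{K-P} states that the sum over the families $\{X_1,\dots,X_p\}$ does
not vanish and has a holomorphic logarithm of modulus at most $|\Lambda|$. Thus the functions
$L^{-2}F_{\Lambda_L}$ extend holomorphically to the disc $|\eta|<T/10$, with a bound independent of $L$. They
converge for real $\eta$, and Vitali's theorem shows that the limit is analytic. This completes the proof of
Theorem \ref{t2}.

\hfill$\Box$

\end{document}
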